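\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newenvironment{prf}{\noindent{\it Proof}\ }{\hfill$\Box$\par}
\newenvironment{rmk}{\noindent{\it Remark}\ }{\par}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\lm}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\parskip 6pt

\title{The Eternal Solutions of the 2-Component Camassa-Holm System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Chen-Liu-Zhang correspondence between the 2-CH system with negative
coupling and the first negative AKNS flow is extended across the zeros of the
density. It is then used to characterize the periodic or finite mass solutions
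that exist for all real times. Apart from constants, and up to the sign of the
velocity, they are exactly those whose initial Weyl functions are of Stieltjes
type. In particular, every rapidly decaying solution with nonzero density blows
up in at least one time direction. Existence for all positive times already
forces a real spectrum on the line, and a spectral curve of finite genus for
periodic data whose density has no zeros.
\vskip 0.4cm
\noindent{\bf Mathematics Subject Classifications (2020)}. 35Q53, 37K35, 35B44\newline
{\bf Key words}: 2-CH system, AKNS hierarchy, B\"acklund transformation, blow-up
\end{abstract}

\section{Introduction}

The Camassa-Holm equation \cite{CH},
\[
m_t+um_x+2mu_x=0,\qquad m=u-u_{xx},
\]
is integrable, and yet its smooth solutions can break down. McKean \cite{McK}
showed that this happens in positive time exactly when a positive value of the
initial momentum $m_0$ lies to the left of a negative one; see also
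\cite{Br,LYY}. Let us call a solution {\it eternal} if it exists for all
$t\in\R$. The eternal solutions are thus those for which $m_0$ has one sign.

This paper treats the same question for the 2-CH system
\begin{equation}\label{ch}
m_t+um_x+2mu_x-\rho\rho_x=0,\qquad \rho_t+(\rho u)_x=0,
\end{equation}
whose spectral problem is
\begin{equation}\label{sp}
\phi_{xx}=\left(\tfrac14-\lm m+\lm^2\rho^2\right)\phi .
\end{equation}
Chen, Liu and Zhang \cite{CLZ} related (\ref{ch}) to the first negative AKNS
flow by a reciprocal transformation and so obtained peakons and multi-kinks.
Further explicit families were constructed in \cite{AGZ,Wu,Mat,SFY}. The
correspondence requires $\rho\ne0$, and it is local: it does not tell which
initial data give solutions that stay regular. Escher, Lechtenfeld and Yin
\cite{ELY} proved local well-posedness and gave sufficient conditions for
blow-up. The global theory for the opposite sign of $\rho\rho_x$ \cite{CI,GL}
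rests on a positive energy. Here the conserved mass and energy are
\[
L=\int|\rho|\,dx,\qquad E=\int(u^2+u_x^2-\rho^2)\,dx ,
\]
so the energy is indefinite, and (\ref{sp}) is not self-adjoint. To our
knowledge, no necessary and sufficient condition on the data has been given
when $\rho\not\equiv0$.

We work on the line or on a circle of length $\ell$, with real data
$(u_0,\rho_0)\in H^2\times H^1$ and $L<\infty$. There is a unique maximal
solution, continuous in $H^2\times H^1$ and $C^1$ in $H^1\times L^2$
(\cite{ELY}; the proof is the same on the circle). It continues as long as
$\|u_x\|_\infty+\|\rho\|_\infty$ is bounded, since a multiple of this quantity
bounds the logarithmic derivative of $\int(m^2+\rho^2+\rho_x^2)\,dx$.

For small $|\lm|$, equation (\ref{sp}) has solutions $\phi_\pm$ that decay as
$x\to\pm\infty$. They define the Weyl functions
$M_\pm=\mp\partial_x\phi_\pm/\phi_\pm$. We say that $(u,\rho)$ is of
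{\it Stieltjes type} if for every $x$ there are finite nonnegative measures
$\mu_\pm$, compactly supported in $[0,\infty)$, such that
\begin{equation}\label{S}
M_\pm(x,\lm)=\frac12-\int\frac{\lm\,d\mu_\pm(s)}{1-\lm s}.
\end{equation}
Our main result, Theorem \ref{main}, states that {\it a solution is eternal if
and only if it is constant or one of $(u_0,\rho_0)$, $(-u_0,\rho_0)$ is of
Stieltjes type}. It implies that nonconstant eternal solutions satisfy
$|m|\ge|\rho|+|\rho_x|$ with $m$ of one sign, and that none with
$\rho\not\equiv0$ has $u_0=o(x^{-2})$ at infinity. The proof also gives strong
restrictions on solutions that are only assumed to exist for all $t\ge0$
(Theorems \ref{real} and \ref{genus}).

For the finite indefinite Toda lattice, Gekhtman and Shapiro \cite{GS} and
Kodama and Ye \cite{KY} deduced positivity from completeness by using explicit
finite sums of exponentials. Our argument is different. We show that global
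solutions obey a bound depending only on $L$, $E$ and $\ell$. B\"acklund
transformations preserve these numbers, and this prevents the transformed
solution from becoming singular as the parameter moves through the upper half
plane. Positivity is then read off from the transformation formulae.

Sec.\,\ref{s2} contains the extended correspondence and the a priori bound, and
Sec.\,\ref{s3} the continuity argument. The criterion is proved in
Sec.\,\ref{s4}. Sec.\,\ref{s5} treats decaying and periodic data in more detail.

\section{A Lagrangian form of the reciprocal transformation}\label{s2}

Functions on the circle are regarded as periodic functions on $\R$, and in that
case integrals in $x$ without limits are taken over a period. A dot denotes
$\partial_t+u\partial_x$. Put
\begin{gather*}
w_\pm=u\pm u_x,\qquad a_1=w_++\rho,\qquad a_2=w_+-\rho,\qquad b_j=2u-a_j,\\
k_+=\int_x^\infty e^{x-x'}a_1a_2\,dx',\qquad
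k_-=\int_{-\infty}^xe^{x'-x}b_1b_2\,dx'.
\end{gather*}
For $\rho=0$ these are the quantities used in \cite{McK,Br}. The first equation
of (\ref{ch}) reads $\dot u=-\mathcal P_x$, where
$\mathcal P=\frac12e^{-|x|}*(u^2+\frac12u_x^2-\frac12\rho^2)$. Integration by
parts gives $\mathcal P\pm\mathcal P_x=\frac12(u^2+k_\pm)$, hence
\begin{equation}\label{ric}
4\dot u=k_--k_+,\qquad 2\dot a_j=-a_j^2+2ua_j-k_+ .
\end{equation}
Let $x(\xi,t)$ be the characteristic with $x(\xi,0)=\xi$, and define along it
\[
Y=e^x,\qquad K=\frac{k_+}Y,\qquad
p_j=\exp\Big(\frac\xi2+\frac12\int_0^ta_j\,dt'\Big),\qquad
q_j=\frac{a_jp_j}Y .
\]
From (\ref{ric}) and $x_{\xi t}=u_xx_\xi$ we obtain
\begin{equation}\label{fr}
Y_\xi=p_1p_2,\qquad K_\xi=-q_1q_2,\qquad
p_{j,t}=\tfrac12Yq_j,\qquad q_{j,t}=-\tfrac12Kp_j .
\end{equation}
Solutions of (\ref{fr}) are understood to be continuous, with $Y\in C^1$. With
$W=\frac12(p_1q_2+p_2q_1)$ they satisfy
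\begin{equation}\label{akns}
Y_{\xi t}=WY,\qquad K_{\xi t}=WK,\qquad W_t=-\tfrac12(YK)_\xi .
\end{equation}
These are the compatibility conditions of the linear system
\begin{equation}\label{lax}
\begin{aligned}
f_t&=\tfrac z4f+\tfrac12Yg,&\qquad 2zf_\xi&=p_1\delta_2+p_2\delta_1,\\
g_t&=-\tfrac12Kf-\tfrac z4g,& 2zg_\xi&=q_1\delta_2+q_2\delta_1,
\end{aligned}
\end{equation}
where $\delta_j=q_jf-p_jg$. Here and below $z=1/\lm$.

\begin{rmk}
System (\ref{akns}) is the first negative AKNS flow of \cite{CLZ}, with
$(q,r,a)=(Y/2,K/2,W)$ and $(y,s)=(t,\xi)$. Its first integral $W^2+Y_\xi K_\xi$,
which is $1$ in \cite{CLZ}, now equals $\rho_0(\xi)^2$ and may vanish. A
Lagrangian Lax pair for the opposite sign was given by Eckhardt and Grunert
\cite{EG}.
\end{rmk}

The next class contains the solutions just constructed and will also contain
their B\"acklund transforms.

\begin{defn}
A {\rm frame} is a real solution of (\ref{fr}) such that $p_j>0$, the map
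$\xi\mapsto x=\log Y$ is onto $\R$, and $a_j=Yq_j/p_j$ and $k=YK$ are bounded
on compact time intervals. Put $u=Y_t/Y$, $w=\frac12(a_1+a_2)$,
$\rho=\frac12(a_1-a_2)$. We require that the $a_j$ be $\ell$-periodic in $x$ (on
the circle) or that $w\in L^2$, $\rho\in L^1$ (on the line), and that
\[
L=\int|\rho|\,dx=\frac12\int|p_2q_1-p_1q_2|\,d\xi,\qquad
E=\int a_1a_2\,dx=-\int YK_\xi\,d\xi
\]
be independent of $t$.
\end{defn}

\begin{lem}\label{bound}
For a frame on $[t_0-1,t_0+1]$, the functions $a_j$, $u$, $k$ and $x_{tt}$ are
bounded at time $t_0$ by a constant depending only on $L$, $E$ and $\ell$.
\end{lem}
\begin{prf}
Let $N(t)=\max_j\sup_\xi|a_j|$. Equations (\ref{fr}) give
$2a_{j,t}=-a_j^2+2ua_j-k$ and
\[
k=\int_x^\infty e^{x-x'}a_1a_2\,dx',\qquad
Y_t=\int_{-\infty}^\xi wY_\xi\,d\xi',\qquad
Y_{tt}=\int_{-\infty}^\xi(w_t+w^2)Y_\xi\,d\xi'.
\]
Thus $|u|\le N$ and $|k|+|x_{tt}|\le CN^2$, and it suffices to bound $N$. Since
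$\|w\|_2^2=E+\|\rho\|_2^2$ and $\|\rho\|_2^2\le LN$, the same formulae give the
better estimate
\begin{equation}\label{lin}
u^2+|k|\le C(L,E,\ell)\,(1+N).
\end{equation}

We now use a doubling argument as in \cite{PQS}. Suppose $N(t_0)\ge16$. If there
is a $t$ with $|t-t_i|\le8/N(t_i)$ and $N(t)>2N(t_i)$, call it $t_{i+1}$. All
these intervals lie in $[t_0-1,t_0+1]$, where $N$ is bounded. So the process
stops at some $t_*$, with $N_*=N(t_*)\ge N(t_0)$ and $N\le2N_*$ for
$|t-t_*|\le8/N_*$. Choose $\xi,j$ with $|a_j(\xi,t_*)|>N_*/2$. If $N(t_0)$ is
large in terms of $L,E,\ell$, then (\ref{lin}) gives $a_{j,t}\le-a_j^2/4$ on this
interval whenever $|a_j|\ge N_*/2$. Hence $a_j$ becomes infinite in a time less
than $8/N_*$, forward if it is negative and backward if it is positive. This is
impossible.
\end{prf}

The elementary Darboux transformation of the AKNS problem \cite{MS} takes the
following form.

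\begin{lem}\label{dt}
Take a complex solution of (\ref{fr}) with $Y_t\in C^1$. Let $r=g_0/f_0$, where
$(f_0,g_0)$ solves (\ref{lax}) at $z=\zeta\ne0$ and $f_0$ has no zeros. Then
\[
\hat q_j=q_j-rp_j,\qquad \hat p_j=p_j-\frac{Y\hat q_j}\zeta,\qquad
\hat K=-\zeta r,\qquad \hat Y=Y-\frac{2Y_t-Y^2r}\zeta
\]
solve (\ref{fr}). If $(f,g)$ solves (\ref{lax}), then $\hat g=g-rf$,
$\hat f=(1-z/\zeta)f-Y\hat g/\zeta$ solve the new linear system. The quantity
$p_2q_1-p_1q_2$ is unchanged, and
\begin{equation}\label{en}
\hat Y\hat K_\xi-YK_\xi=\left(2Y_tr-\tfrac12Y^2r^2\right)_\xi .
\end{equation}
\end{lem}
\begin{prf}
We have $2r_t=-K-\zeta r-Yr^2$ and
$\zeta r_\xi=\hat q_1\hat q_2=Y_\xi r^2-2Wr-K_\xi$. The second relation is the
equation for $\hat K_\xi$. Together with $Y_{\xi t}=WY$ and
$p_1\hat q_2+p_2\hat q_1=2W-2rY_\xi$, it gives $\hat Y_\xi=\hat p_1\hat p_2$ and
(\ref{en}). The first relation gives
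$\hat g_t=-\frac12\hat K\hat f-\frac z4\hat g$ and then
$\hat f_t=\frac z4\hat f+\frac12\hat Y\hat g$. The same computation at $z=0$
gives the equations for $\hat p_j,\hat q_j$. The equations for $\hat g_\xi$ and
$\hat f_\xi$ follow from
\[
\hat\delta_j=\delta_j-\frac z\zeta\,\hat q_jf
=\Big(1-\frac z\zeta\Big)\delta_j-\frac z\zeta\,p_j\hat g .
\]
Finally, the map $(p_j,q_j)\mapsto(\hat p_j,\hat q_j)$ has determinant one.
\end{prf}

\section{B\"acklund transformations of global solutions}\label{s3}

For a solution of (\ref{ch}) put $f=e^{x/2}\phi$,
$g=e^{-x/2}(\psi-(z-2u)\phi)$ and $v=(\phi,\psi)^T$. Then (\ref{lax}) becomes
\begin{equation}\label{v}
v_x=\begin{pmatrix}\frac12-\lm w_-&-\lm\\ \lm b_1b_2&-\frac12+\lm w_-\end{pmatrix}v,
\qquad
\dot v=\frac14\begin{pmatrix}2u-z&2\\-2k_-&z-2u\end{pmatrix}v,
\end{equation}
and $\phi$ solves (\ref{sp}). The functions $\om=\psi/\phi$ and $\nu=\om-z+2u$
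satisfy
\begin{equation}\label{om}
\begin{aligned}
\om_x&=-\om+\lm(\om+b_1)(\om+b_2),&\qquad 2\dot\om&=-k_--\nu\om,\\
\nu_x&=\nu+\lm(\nu-a_1)(\nu-a_2),& 2\dot\nu&=-k_+-\nu\om .
\end{aligned}
\end{equation}
Consider a time interval on which $u,u_x,\rho$ are bounded. For $|z|>R_0$, with
$R_0$ large, the contraction principle gives unique small bounded solutions
$\om=h_-$ and $\nu=-h_+$ of the two $x$-equations. They are holomorphic in $z$,
real for real $z$, and $h_\pm=k_\pm/z+O(z^{-2})$. The slopes
\begin{equation}\label{weyl}
\om_+=z-2u-h_+,\qquad \om_-=h_-
\end{equation}
belong to $\phi_+$ and $\phi_-$, and
\begin{equation}\label{M}
M_\pm=\tfrac12-\lm(w_\pm+h_\pm).
\end{equation}
The time evolution in (\ref{v}) has bounded coefficients, so it preserves decay
at either end. Hence
\begin{equation}\label{h}
2\dot h_\pm=\pm\big(k_\pm-h_\pm(z-2u-h_\pm)\big).
\end{equation}
We shall use the symmetries $(u,\rho)\mapsto(-u,\rho)(x,-t)$ and
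$(u,\rho)\mapsto(-u,\rho)(-x,t)$. The second replaces $h_\pm(z)$ by
$-h_\mp(-z)$. Their product exchanges $h_+$ with $h_-$, and $\{a_1,a_2\}$ with
$\{b_1,b_2\}$.

In the rest of this section the solution exists for all $t\in\R$ (case I) or
for all $t\ge0$ (case II). By Lemma \ref{bound}, $u,u_x,\rho$ are bounded in
$L^\infty\cap L^2$ uniformly in time. On the line, let $\Sigma$ be the set of
$z\ne0$ for which the $x$-equation in (\ref{v}) has a nonzero $L^2$ solution. On
the circle, let $2\Delta(\lm)$ be the trace of its monodromy matrix. Both
$\Sigma$ and $\Delta$ are independent of $t$.

\begin{lem}\label{proj}
There are a connected Riemann surface $\mathcal R$, covering with one or two
sheets the complement of a discrete set in $\C_+=\{\im z>0\}$, and complementary
lines $V_\pm(x,t;P)\subset\C^2$, holomorphic in $P\in\mathcal R$ and invariant
under (\ref{v}), with the following properties.

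{\rm(i)} On one sheet over $|z|>R_0$ their slopes $\om_\pm$ are (\ref{weyl}).

{\rm(ii)} The projector onto $V_+$ along $V_-$,
\begin{equation}\label{Pi}
\Pi=G\begin{pmatrix}-\om_-&1\\-\om_+\om_-&\om_+\end{pmatrix},\qquad
G=\frac1{\om_+-\om_-},
\end{equation}
is bounded uniformly in $(x,t)$, locally uniformly in $P$.

{\rm(iii)} On the circle, $V_\pm$ are periodic, and $\mathcal R$ has two sheets
exactly when $\Delta^2-1$ has a nonreal zero of odd order. On the line,
$\mathcal R=\C_+\setminus\Sigma$ and $\om_+\to z$ as $|x|\to\infty$.
\end{lem}
\begin{prf}
On the circle, consider the pairs $(z,\eta)$ with $z\in\C_+$, $\Delta^2\ne1$ and
$\eta+\eta^{-1}=2\Delta$. Let $\mathcal R$ be the component containing the branch
$|\eta|<1$ over large $z$, and put
$\Pi=(\mathcal M-\eta^{-1})/(\eta-\eta^{-1})$, where $\mathcal M$ is the monodromy
matrix based at $(x,t)$. The assertions follow because $\mathcal M$ is uniformly
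bounded and changes by conjugation under (\ref{v}).

On the line, write the $x$-equation as $v_x=(\mathcal A+\lm\mathcal V)v$, where
$\mathcal A(\lm)$ is the limit of the coefficient matrix at infinity. Its
eigenvalues are $\pm\frac12$, so the solutions decaying at $\pm\infty$ form lines
$V_\pm$, which are distinct for $z\notin\Sigma$. The operators
$\mathcal K_t=\lm(\partial_x-\mathcal A)^{-1}\mathcal V$ are entire in $\lm$, with
Hilbert-Schmidt norms bounded uniformly in $t$, locally in $\lm$. The
determinants $\det_2(1-\mathcal K_t)$ therefore form a normal family. They equal
$1$ at $\lm=0$ and all have the zero set $\{1/z:z\in\Sigma\}$. By Hurwitz's
theorem they are uniformly bounded away from zero on compact sets that avoid
it. Carleman's inequality \cite[Ch.\,9]{Si},
\[
\|(1-\mathcal K)^{-1}\|\le
|{\det}_2(1-\mathcal K)|^{-1}e^{C(1+\|\mathcal K\|_2^2)},
\]
now bounds $\mathcal G=(\partial_x-\mathcal A-\lm\mathcal V)^{-1}$ on $L^2$,
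uniformly in $t$.

We pass to pointwise bounds in the usual way (cf.\ \cite{Pa}). Let $\Phi(x,x')$
be the transfer matrix. The kernel of $\mathcal G$ is $\Pi(x)\Phi(x,x')$ for
$x>x'$ and $(\Pi(x)-1)\Phi(x,x')$ for $x<x'$. Applying $\mathcal G$ to
$\Phi(\cdot,x_0)$ cut off to $[x_0-1,x_0]$ gives $\Phi(\cdot,x_0)\Pi(x_0)$ on
$(x_0,\infty)$. This function is thus holomorphic in $z$ and uniformly bounded in
$L^2(x_0,\infty)$, which proves holomorphy and (ii). It also gives
$\int_x^\infty|v|^2\le C|v(x)|^2$ for solutions in $V_+$, and there is a similar
bound for $V_-$. Integrating these differential inequalities, we get
\begin{equation}\label{dec}
|\mathcal G(x,x')|\le Ce^{-c|x-x'|}
\end{equation}
with the same uniformity. Finally, any limit of unit vectors in $V_+(x)$ as
$|x|\to\infty$ is the initial value of a solution of $v_x=\mathcal Av$ in
$L^2(0,\infty)$, and so has slope $z$.
\end{prf}

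Given points $(x_n,t_n)$, with $t_n\to\infty$ in case II, restrict all functions
to the characteristic through $(x_n,t_n)$ and shift time by $t_n$. By
(\ref{ric}), (\ref{v}), (\ref{h}) and the theorems of Arzel\`a-Ascoli and Montel,
$u$, $b_j$, $h_\pm$ and $\Pi$ converge locally uniformly along a subsequence.
So do the Laurent coefficients $k_\pm$. We call the result a {\it limit
characteristic}. All the time evolution equations hold on it, for all real
times. In case I every characteristic is a limit characteristic.

For $P$ over $\zeta\in\C_+$ define the Hermitian forms
\begin{gather*}
A=\frac{\im(\bar\phi\psi)}{\im\zeta},\qquad Q=\re(\bar\phi\psi),\\
B=k_-A+|\psi|^2,\qquad C_j=|\psi|^2+b_j(A\re\zeta+Q).
\end{gather*}
Suppose that $A>0$ on $V_+$. Write $\om=\om_+$ and
$\theta=|\phi|^2/A=\im\zeta/\im\om$. Lemma \ref{dt} with $r=\nu/Y$ gives
\[
\hat Y=\frac{Y\om}\zeta,\qquad \hat p_j=\frac{p_j(\om+b_j)}\zeta,\qquad
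\hat q_j=\frac{p_j(\zeta-\om-b_j)}Y .
\]
The complex conjugate solution at $\bar\zeta$ is mapped to one with
$\hat f\ne0$ and $\hat r=\hat g/\hat f=-\zeta(1-\theta)/Y$. Apply the lemma again
with this solution. Using (\ref{om}) and $\theta\im\om=\im\zeta$, we obtain the
{\it real} solution
\begin{equation}\label{star}
Y^*=\frac{BY}{|\zeta|^2A},\qquad K^*=\frac{|\zeta|^2(1-\theta)}Y,\qquad
p_j^*=\frac{C_jp_j}{|\zeta|^2A},\qquad q_j^*=\frac{c_jp_j}Y
\end{equation}
of (\ref{fr}), where $c_j=\re\zeta-\theta(\re\om+b_j)$. Note that
$k^*=(1-\theta)B/A$ and
\begin{equation}\label{alg}
a_j^*C_j=Bc_j,\qquad
\theta\,\frac{C_j}A=|\zeta|^2-(\re\zeta+\theta\re\om)\,c_j .
\end{equation}
For a solution $v$ of (\ref{v}) we have
\begin{equation}\label{AQ}
2\dot A=Q,\qquad 2\dot Q=|\psi|^2-k_-|\phi|^2-(\im\zeta)^2A .
\end{equation}
Since $Q^2+(\im\zeta)^2A^2=|\phi\psi|^2$, it follows that at fixed $\xi$
\begin{equation}\label{log}
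4(\log A)_{tt}=k^*-k_-,\qquad (\log B-\log A)_{tt}=x^*_{tt}-x_{tt}.
\end{equation}

\begin{thm}\label{pos}
On every limit characteristic and for every $P\in\mathcal R$, the forms
$A,B,C_1,C_2$ are positive on $V_+$. In particular $\im\om_+>0$.
\end{thm}
\begin{prf}
Evaluate $\min(A,B,C_1,C_2)$ on unit vectors of $V_+(x,t;P)$. Let
$\varepsilon(P)$ be its infimum over $(x,t)$ in case I, and its
$\liminf_{t\to\infty}\inf_x$ in case II. By Lemma \ref{proj}(ii) and Cauchy's
estimates, $\varepsilon$ is continuous. It is positive at $z=iy$ with $y$ large,
where $\om_+=iy+O(1)$. As $\mathcal R$ is connected, it suffices to exclude
\[
P_n\to P,\qquad \varepsilon(P_n)>0,\qquad \varepsilon(P)=0 .
\]

{\it Step 1.} For each $n$, (\ref{star}) at $P_n$ is a frame, for all $t$ in case
I and for $t$ larger than some $T_n$ in case II. Indeed, on this time interval
the four forms are bounded above and below on unit vectors. Hence
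$\om^{\pm1}$, $\theta$, $x^*-x$, $a_j^*$ and $k^*$ are bounded, and $p_j^*>0$.
The period and the mass are unchanged. The two boundary terms coming from
(\ref{en}) are $2u\nu-\frac12\nu^2$ and $2\hat u\hat\nu-\frac12\hat\nu^2$, where
$\hat u=u+\dot\om/\om$ is bounded and $\hat\nu=(\theta-1)\om$. By Lemma
\ref{proj}(iii) they are periodic or tend to zero at infinity. So $E$ is
unchanged, and on the line $w^*\in L^2$ because $\rho^*\in L^1\cap L^\infty$.
Lemma \ref{bound} now bounds $a_j^*$, $k^*$ and $x^*_{tt}$ {\it independently of
$n$}, for $t>T_n+1$ in case II.

{\it Step 2.} Choose $(x_n,t_n)$, with $t_n>T_n+n$ in case II, and unit vectors
$v_n\in V_+(x_n,t_n;P_n)$ on which $\min(A,B,C_1,C_2)\to0$. Propagate $v_n$ along
the characteristic by (\ref{v}) and pass to a limit characteristic. We get a
nonzero solution $v(t)\in V_+(P)$ on which the four forms are nonnegative, and
one of them vanishes at $t=0$.

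By (\ref{log}) and Step 1, the functions $\log A(v_n)+Ct^2$ and
$\log B(v_n)+Ct^2$ are convex, with $C$ independent of $n$, on intervals that
exhaust $\R$. They are locally bounded above. If such a sequence tends to
$-\infty$ at one point, it does so everywhere. Hence each of $A(v)$, $B(v)$ is
either everywhere positive or identically zero.

{\it Step 3.} The equation $2\dot\om=-k_-+(z-2u)\om-\om^2$ has only one solution
that is holomorphic and zero at $z=\infty$, because it determines the Laurent
coefficients recursively. This solution is $h_-$. There are three cases.

If $A\equiv0$, then (\ref{AQ}) gives $\bar\phi\psi\equiv0$ and
$|\psi|^2\equiv k_-|\phi|^2$. As $v\ne0$, we get $\psi\equiv0$ and $k_-\equiv0$.
Thus $h_-\equiv0$, and $\om_-=0$ on all of $\mathcal R$ by analytic continuation.
So $v\in V_+\cap V_-$, which is impossible.

If $A>0$ and $B\equiv0$, then $\om=\psi/\phi$ is finite and nonzero, and
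$k_-=-\theta|\om|^2$. Therefore $\beta=\zeta-k_-/\om$ is real. Substitute
$k_-/(z-\beta)$ into the equation for $\om$ and multiply by $(z-\beta)^2$. The
defect is a real polynomial in $z$ of degree at most one. It vanishes at the
nonreal point $\zeta$, hence identically. Thus $h_-=k_-/(z-\beta)$, and again
$v\in V_+\cap V_-$.

If $A,B>0$, then some $C_j$ vanishes at $t=0$. Since the $a_j^*$ are uniformly
bounded, the first identity in (\ref{alg}) gives $c_j=0$ there. The second then
gives $\zeta=0$. This last contradiction completes the proof.
\end{prf}

\section{A criterion for existence at all times}\label{s4}

By (\ref{M}), condition (\ref{S}) is equivalent to
\begin{equation}\label{S2}
h_\pm(z)=\int\frac{d\sigma_\pm(s)}{z-s},\qquad
I_\pm:=\int\frac{d\sigma_\pm(s)}s\le w_\pm ,
\end{equation}
with nonnegative measures $d\sigma_\pm=s\,d\mu_\pm$ on $[0,\infty)$. It implies
\begin{equation}\label{atom}
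\mu_\pm(\{0\})=w_\pm-I_\pm=|\rho|\qquad\text{for almost every }x .
\end{equation}
Indeed, by analytic continuation $\nu=-h_+$ satisfies
$z(\nu_x-\nu)=(\nu-a_1)(\nu-a_2)$ in the sense of distributions for all $z<0$. As
$z\uparrow0$ it converges boundedly to $I_+$. So $I_+\in\{a_1,a_2\}$ almost
everywhere, and $I_+\le w_+$ selects the value $w_+-|\rho|$. The other sign
follows by symmetry.

\begin{thm}\label{main}
Let $(u_0,\rho_0)\in H^2\times H^1$ on the line or the circle, with
$\rho_0\in L^1$. The solution of (\ref{ch}) is eternal if and only if it is
constant or one of $(u_0,\rho_0)$, $(-u_0,\rho_0)$ is of Stieltjes type.
\end{thm}
\begin{prf}
{\it Necessity when $\mathcal R$ has two sheets.} Exchanging the sheets exchanges
$V_+$ and $V_-$. By Theorem \ref{pos}, the single-valued function
\begin{equation}\label{sum}
\om_++\om_-=z-2u-\frac{k_+-k_-}z+O(z^{-2})
\end{equation}
has positive imaginary part. Its isolated singularities in $\C_+$ are then
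removable, and the Nevanlinna representation gives $k_+\ge k_-$. But
\begin{equation}\label{mean}
\int(k_+-k_-)\,dx=\int(w_+^2-w_-^2)\,dx=0 .
\end{equation}
So $k_+=k_-$ and $\dot u=0$. The characteristics are straight lines that never
meet, hence $u$ is constant. Then $a_1a_2=b_1b_2$, and adding the equations
$\partial_xk_+=k_+-a_1a_2$ and $\partial_xk_-=b_1b_2-k_-$ shows that
$\partial_xk_+=0$. Thus $\rho^2=u^2-k_+$ does not depend on $x$, and the solution
is constant.

{\it Necessity when $\mathcal R$ has one sheet.} Now $\om_+=z-2u-h_+$ extends to a
map of $\C_+$ into itself. So $h_+$, and by symmetry $h_-$, is the Cauchy
transform of a compactly supported measure $\sigma_\pm\ge0$ on $\R$, of mass
$k_\pm$. It follows that $G=\int d\gamma_x(s)/(z-s)$ for a probability measure
$\gamma_x$. We claim that at every point
\begin{equation}\label{cl}
\begin{aligned}
b_j>0&\ \Longrightarrow\ \operatorname{supp}\sigma_+\subset[0,\infty)
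\text{ and }I_+\le a_j,\\
a_j>0&\ \Longrightarrow\ \operatorname{supp}\sigma_-\subset[0,\infty)
\text{ and }I_-\le b_j .
\end{aligned}
\end{equation}
To see this, write $(\om_++b_j)^{-1}=(z-a_j-h_+)^{-1}=\int d\tau(s)/(z-s)$ with a
probability measure $\tau$. The function
\[
\frac{z\om_+}{\om_++b_j}=z-b_j-b_j\int\frac{s\,d\tau(s)}{z-s}
\]
has imaginary part $C_j\im z/|\psi+b_j\phi|^2>0$. By Stieltjes inversion,
$b_js\,d\tau\ge0$. If $b_j>0$, then $\tau$ is supported in $[0,\infty)$, so
$z-a_j-h_+$ is holomorphic and negative for $z<0$. Letting $z\uparrow0$ proves
the first line of (\ref{cl}), and the second follows by symmetry.

Take $t=0$. If $u\equiv0$, then $k_+\ge0$ forces $\rho\equiv0$. Otherwise, after
changing the sign of $u$ if necessary, $u$ has a positive maximum at some $x_0$.
There $\max a_j=\max b_j=u+|\rho|>0$. By (\ref{cl}), both measures are supported
in $[0,\infty)$ and $I_++I_-\le2u$. Hence $\Pi(x_0;z)$ extends holomorphically to
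$\C\setminus[0,\infty)$. So does $\Pi(x)=\Phi(x,x_0)\Pi(x_0)\Phi(x_0,x)$ for every
$x$, and in particular its entry $G$. Thus $\gamma_x$ is supported in
$[0,\infty)$, and $1/G=z-2u-h_+-h_-$ is holomorphic and negative for $z<0$. For
every $x$, therefore, $\sigma_\pm$ are supported in $[0,\infty)$ and
$I_++I_-\le2u$.

If $w_-\le0$, this gives $I_+\le2u\le w_+$. If $w_->0$, then $\max b_j>0$, and
(\ref{cl}) gives $I_+\le\min a_j\le w_+$. In the same way $I_-\le w_-$. This is
(\ref{S2}).

{\it Sufficiency.} Assume (\ref{S2}) at $t=0$ and fix $\xi$. We use the Toda
lattice, whose relation to peakons is described in \cite{BSS}. Let $J$ be the
symmetric Jacobi matrix on $\ell^2(\mathbb Z)$, with entries $\beta_n=J_{nn}$ and
$\alpha_n=J_{n,n+1}^2$, defined by $\beta_0=2u$ and the continued fractions
\begin{equation}\label{cf}
h_-=\cfrac{\alpha_0}{z-\beta_1-\cfrac{\alpha_1}{z-\beta_2-\cdots}}\,,\qquad
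h_+=\cfrac{\alpha_{-1}}{z-\beta_{-1}-\cfrac{\alpha_{-2}}{z-\beta_{-2}-\cdots}}\,.
\end{equation}
If a fraction terminates, the remaining entries are set to zero. Then $\|J\|$ is
bounded uniformly in $\xi$. Also $J\ge0$, since both half-line blocks are
nonnegative and the Schur complement $2u-z+h_++h_-$ is positive for $z<0$.

The Toda equations $2\dot\beta_n=\alpha_n-\alpha_{n-1}$,
$2\dot\alpha_n=\alpha_n(\beta_{n+1}-\beta_n)$ have a solution $J(t)$, $t\in\R$,
unitarily equivalent to $J$ \cite[Ch.\,12]{Te}. The functions (\ref{cf}) built
from $J(t)$ satisfy (\ref{h}). Indeed, for the tails
$H_n=\alpha_n/(z-\beta_{n+1}-H_{n+1})$, the defects
$e_n=2\dot H_n+\alpha_n-H_n(z-\beta_n-H_n)$ obey
\[
e_n=\frac{H_n}{z-\beta_{n+1}-H_{n+1}}\,e_{n+1},
\]
so they vanish to infinite order at $z=\infty$. The case of $h_+$ is symmetric.

Equations (\ref{h}) and $4\dot u=k_--k_+$ form a closed ODE for $(u,h_+,h_-)$. It
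is locally Lipschitz in the supremum norm on $|z|>R$, for $R$ large, because
$h_\pm\mapsto k_\pm$ and $h_\pm\mapsto zh_\pm-k_\pm$ are bounded linear maps. By
uniqueness, $J(t)$ describes the actual $u,h_\pm$ along the characteristic as
long as the solution exists.

Since $J(t)\ge0$, for $z<0$ the functions $-h_+$ and $2u-z+h_-$ lie in
$[0,2u-z]$. Both solve $2\dot\nu=-k_+-\nu(\nu+z-2u)$, which at $z=0$ is the
equation (\ref{ric}) for $a_j$. By (\ref{atom}), for almost every $\xi$ their
initial values tend to $w_+-|\rho|$ and $w_++|\rho|$ as $z\uparrow0$. Continuous
dependence now gives
\begin{equation}\label{cone}
0\le a_j\le2u\le\sup_\xi\|J\|,\qquad j=1,2 .
\end{equation}
Thus $u_x$ and $\rho$ stay bounded, and the solution is eternal.
\end{prf}

\begin{cor}
For a nonconstant eternal solution, one of the functions $m$, $-m$ is at least
$|\rho|+|\rho_x|$ almost everywhere.
\end{cor}
\begin{prf}
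Assume (\ref{S}) and let $\lm=-y<0$. By (\ref{atom}),
$M_\pm\ge\frac12+y|\rho|$, and $M_\pm/y\to|\rho|$ boundedly as $y\to\infty$.
From (\ref{sp}),
\[
ym=M_\pm^2-\tfrac14-y^2\rho^2\mp\partial_xM_\pm\ge y|\rho|\mp\partial_xM_\pm .
\]
Dividing by $y$ and passing to the limit gives
$m\ge|\rho|\mp\partial_x|\rho|$.
\end{prf}

\begin{rmk}
For $\rho=0$ we recover McKean's sign condition. The constant solutions with
$|u|<|\rho|$ violate (\ref{cone}), so the exception in Theorem \ref{main} is
needed.
\end{rmk}

\section{Decaying and periodic solutions of the 2-CH system}\label{s5}

We begin with the line, where the criterion excludes all rapidly decaying data
with nonzero density.

\begin{thm}\label{decay}
If a solution on the line with $0<L<\infty$ is eternal, then
\[
\limsup_{X\to\infty}\ X\int_{|x|>X}|u_0|\,dx\ \ge\ \frac L4 .
\]
In particular, Schwartz data with $\rho_0\not\equiv0$ always blow up in at least
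one time direction.
\end{thm}
\begin{prf}
Suppose that the upper limit is smaller. We may assume (\ref{S}). Then
$u\in L^1$, and by (\ref{cone}) also $\mathcal V\in L^1$. So there are Jost
solutions $\phi_\pm=e^{\mp x/2}F_\pm$, with $F_\pm$ entire in $\lm$ and
$F_\pm\to1$ as $x\to\pm\infty$. Integrating (\ref{S}) gives
\[
\log F_+(x,\lm)=-\int\frac{d\kappa(s)}{z-s},\qquad
\kappa=\int_x^\infty\mu_+\,dx' .
\]
As $F_+$ is entire and real for real $\lm$, Stieltjes inversion shows that on
$(0,\infty)$ the measure $\kappa$ has density $\#\{i:s_i>s\}$, where $1/s_i$ are
the zeros of $F_+$. By (\ref{atom}),
\begin{equation}\label{prod}
F_+=e^{-c\lm}\prod_i(1-\lm s_i),\qquad c=\int_x^\infty|\rho|,\qquad
c+\sum_is_i=\int_x^\infty w_+\le\int_x^\infty u .
\end{equation}
There is a similar formula for $F_-$. The Wronskian $D=F_+F_-(M_++M_-)$ is
entire, and for small $\lm$ it equals $\lim_{x\to-\infty}F_+$. The same argument
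gives
\[
D(\lm)=e^{-L\lm}\prod_n(1-\lm z_n),\qquad z_n>0,\qquad \sum_nz_n<\infty .
\]
Moreover,
\begin{equation}\label{green}
\frac{\phi_+\phi_-}D=\frac1{M_++M_-}=\int\frac{d\gamma_x(s)}{1-\lm s},
\end{equation}
so $\gamma_x$ is carried by $\{0\}\cup\{z_n\}$. Letting $\lm\to-\infty$ yields
$2|\rho|=(\int d\gamma_x/s)^{-1}$ almost everywhere. If there were only finitely
many $z_n$, the nonzero values of $\rho$ would be bounded away from zero. This is
impossible, since $\rho\not\equiv0$ is continuous and decays. Hence
$\lm_n=1/z_n\to\infty$.

Put $X_n=L\lm_n/2$. For large $n$ we have $\lm_n\int_{|x|>X_n}u\le\frac12$, so
(\ref{prod}) gives $F_\pm(\pm X_n,\lm_n)\ge\frac12$. Taking residues in
(\ref{green}) gives $|\phi_+\phi_-|\le\lm_n|D'(\lm_n)|$ at $\lm_n$, for every $x$.
The solutions $\phi_\pm$ are proportional at $\lm_n$. Multiplying the
inequalities at $x=\pm X_n$, we therefore get
\[
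\lm_n|D'(\lm_n)|\ge|\phi_+(X_n)\,\phi_-(-X_n)|\ge\tfrac14e^{-L\lm_n/2}.
\]
But $|D(\lm)|\le\exp(-L\re\lm+o(|\lm|))$, and Cauchy's estimate gives
$|D'(\lm_n)|\le\exp(-L\lm_n+o(\lm_n))$. The two bounds are incompatible.
\end{prf}

The next two theorems assume existence in one time direction only. By symmetry
it is enough to prove them for $t\ge0$.

\begin{thm}\label{real}
If a finite mass solution on the line exists for all $t\ge0$ or for all $t\le0$,
then all eigenvalues of (\ref{sp}) are real, and $E\ge0$.
\end{thm}
\begin{prf}
Apply Theorem \ref{pos} to the solution and to its reflection
$(-u,\rho)(-x,t)$. On every limit characteristic, $h_\pm$ are then Cauchy
transforms of nonnegative measures. So $\im(\om_+-\om_-)\ge\im z$, and by
(\ref{Pi}) the limit projector is holomorphic on all of $\C_+$.

Suppose that $1/\lm_0\in\Sigma\cap\C_+$. Let $v_n$ be an eigenfunction at time
$t=n$, with $\|v_n\|_\infty=|v_n(x_n)|=1$. Let $H$ be the coefficient of $\lm$ in
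the $x$-equation (\ref{v}). Then $v_n=(\lm_0-\lm)\mathcal G(\lm)Hv_n$, and
integration over a small circle around $\lm_0$ gives
\[
v_n(x_n)=-\frac1{2\pi i}\int_\R\Big(\oint\mathcal G(x_n,x_n+y;\lm)\,d\lm\Big)
(Hv_n)(x_n+y)\,dy .
\]
The inner integral equals $\oint\Pi(x_n)\Phi(x_n,x_n+y)\,d\lm$. For fixed $y$ the
matrices $\Phi$ are entire and bounded uniformly in $n$. Along a subsequence,
$\Pi(x_n)$ converges on the circle to a function holomorphic inside it. So the
inner integral tends to zero. By (\ref{dec}) and dominated convergence,
$v_n(x_n)\to0$, a contradiction.

For the last assertion, put $\Lambda=(\frac14-\partial_x^2)^{-1/2}$ and
\[
T=\begin{pmatrix}\Lambda m\Lambda&-\Lambda\rho\\ \rho\Lambda&0\end{pmatrix}.
\]
This operator is Hilbert-Schmidt, and its nonzero eigenvalues lie in $\Sigma$.
The kernel of $\Lambda^2$ is $e^{-|x-x'|/2}$, so
$\operatorname{tr}T^2=2\int mu-2\int\rho^2=2E$. By Lidskii's theorem
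\cite[Ch.\,3]{Si}, $2E$ is a sum of squares of real numbers.
\end{prf}

\begin{thm}\label{genus}
Suppose that a periodic solution exists for all $t\ge0$ or for all $t\le0$. Then
$\Delta^2-1$ has at most two nonreal zeros of odd order. If $\rho_0$ has no zeros,
then $\Delta^2-1$ has only finitely many zeros of odd order, so the spectral
curve has finite genus.
\end{thm}
\begin{prf}
For the first assertion we may assume that $\mathcal R$ has two sheets. The
argument based on (\ref{sum}) gives $k_+\ge k_-$ on every limit characteristic.
The function $k_+-k_-$ has mean zero by (\ref{mean}) and is uniformly Lipschitz
in $x$. It therefore tends to zero uniformly as $t\to\infty$.

On a limit characteristic the Nevanlinna measure of (\ref{sum}) thus vanishes,
and $h_+=h_-=h$. The two equations (\ref{h}) then give $k_+=h(z-2u-h)$, that is,
\[
G^2\big((z-2u)^2-4k_+\big)=1 .
\]
This identity continues to all of $\mathcal R$. Exchanging the sheets replaces
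$\Pi$ by $1-\Pi$ and $G$ by $-G$. So every zero of odd order of $\Delta^2-1$ with
$z\in\C_+$ is a root of the real quadratic $(z-2u)^2-4k_+$. There is at most one
such root.

At a real zero $\lm$ of $\Delta^2-1$, equation (\ref{sp}) at $t=0$ has a real
periodic or antiperiodic solution with $\|\phi\|_2=1$. The Gagliardo-Nirenberg
and Young inequalities give
\[
\|\phi_x\|_2^2+\lm^2\min\rho_0^2\le|\lm|\,\|m_0\|_2\|\phi\|_4^2
\le\|\phi_x\|_2^2+C\big(|\lm|+|\lm|^{4/3}\big).
\]
If $\rho_0$ has no zeros, the real zeros of $\Delta^2-1$ are therefore bounded,
and hence finite in number.
\end{prf}

\section{Conclusion}

Written in Lagrangian variables, the relation between the 2-CH system and the
first negative AKNS flow holds whether or not the density vanishes. Its
B\"acklund transformations, used in \cite{CLZ} to produce examples, then decide
which periodic or finite mass data lead to eternal solutions. On the circle,
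a solution with nowhere vanishing density and a spectral curve of infinite genus
blows up in both time directions. On the line the same holds for a finite mass
solution with a nonreal eigenvalue or with negative energy.

Three questions are not settled here. For existence in a single time direction
we have only necessary conditions. We have not decided whether there are eternal
solutions on the line with $0<L<\infty$ and the slow decay allowed by Theorem
\ref{decay}. Finally, the kinks of \cite{CLZ} have infinite mass, and a criterion
for step-like data would need a replacement for Lemma \ref{bound}.

\end{document}
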